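\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\def\G{\Gamma}
\def\L{{\cal L}}
\def\hL{\widehat{\cal L}_E}
\def\M{{\cal M}}
\def\H{{\cal H}}
\def\hH{\widehat{\cal H}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\Res{\operatorname{Res}}
\def\ind{\operatorname{ind}}
\def\nul{\operatorname{null}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]

\begin{document}
\title{Morse indices and existence of critical points of integrals of soliton equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Krichever and Zakharov extended the integrals of soliton equations to moduli spaces of curves and characterized their critical points. We bound the Morse indices of these points, and show that in each genus the resulting ranges are optimal. We also prove that, for an open set of values of its lowest coefficients, every Hamiltonian of sufficiently high order has critical points in all genera at once. For the KdV equation this holds for every Hamiltonian of order at least three. The critical points are obtained from an extremal problem for univalent functions that omit a tree.
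\end{abstract}

\section{Introduction.}

The periodic finite-gap solutions of a soliton equation are critical points of linear combinations of its integrals, the period being fixed. Krichever and Zakharov \cite{kz} allowed the periods to vary. They extended the integrals to real-analytic functions on moduli spaces of curves, and characterized the critical points of these functions on the leaves of several foliations. Their motivation was to use the integrals as Morse functions. For this one needs to know the indices of the critical points, and whether there are any in a given genus. This paper treats both questions.

The KdV equation already shows the main phenomenon. Let $\G$ be a double cover of the $E$-plane of genus $g$, branched at the point $P$ over infinity, and let $z=E^{-1/2}$. The quasi-momentum is the Abelian integral with real periods whose only pole is
\begin{equation}
Q=z^{-1}-\tfrac12\left(T_1z+H_1z^3+H_3z^5+\cdots\right).
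\end{equation}
The coefficients are the extended KdV integrals, and the basic example of \cite{kz} is the function
\begin{equation}\label{example}
\Re\,(H_3+tT_1).
\end{equation}
The curve $\G$ is a critical point of (\ref{example}) if and only if it carries a function $Y=z^{-3}+tz+\cdots$ such that $YdE$ has real periods, and such that the other poles of $Y$ are common zeros of $dE$ and $dQ$. If there are no other poles, then $g\leq1$, and for $g=1$ one obtains the Boutroux curves of the first Painlev\'e equation. The example in \cite{kz} considers only this possibility, and concludes that the critical points are elliptic curves. In fact the additional poles do occur. We prove that for $t$ in a non-empty open subset of $\C$ the function (\ref{example}) has a critical point in \emph{every} genus.

Our main results are Theorems \ref{index}, \ref{sharp} and \ref{exist}. The first adds an index estimate to each of the four parts of the theorem of \cite{kz}. On leaves of dimensions $2g$, $4g$ and $6g$, a nondegenerate critical point has index $g$, between $g$ and $3g$, and between $g$ and $5g$, respectively. There is a finer estimate in terms of the number of poles of $Y$. The second theorem shows that every value in these ranges occurs. The third gives critical points in all genera, on spaces of covers of any degree, for every Hamiltonian whose order exceeds an explicit bound.

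Critical points at which $Y$ has no additional poles have been studied as Boutroux curves; see \cite{bertola,bk} for hyperelliptic curves and \cite{eo} for an existence theorem for plane curves with a given Newton polygon. The genus of those curves is bounded in terms of the polygon. Extremal problems in which the quasi-momentum has zeros at branch points are studied in \cite{bt}, where the endpoints of the spectrum are prescribed. We know of no earlier index estimate for the problem of \cite{kz}, nor of an existence theorem with unbounded genus. Our variational formulas follow \cite{kr-tau,kp}. We also use the opening of nodes as in \cite{traizet}, Schiffer's variation \cite{duren}, and the splitting of multiple zeros of quadratic differentials \cite{hm}. The idea of reaching a prescribed topology by showing that an added handle improves an extremal value is familiar from eigenvalue optimization \cite{kkms}.

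Some questions are left open. We do not prove that the finer index estimate is optimal for all values of its parameters. The existence theorem concerns single-valued $E$, it does not assert nondegeneracy, and outside the KdV case its bound on the order is not expected to be optimal.

\section{The one-point case}

We begin by recalling the setting of \cite{kz}. An Abelian integral is \emph{real-normalized} if all its periods are real. Such an integral is determined up to a constant by its singular parts. Let $\M=\M_{g,1}(n)$ be the moduli space of genus $g$ curves $\G$ with a point $P$ and an $(n+1)$-jet of local coordinates at $P$. Fix a polynomial $q$ of degree $m$. Each point of $\M$ determines a coordinate $z$ in the jet and real-normalized integrals $E$, $Q$, regular outside $P$, with
\begin{equation}\label{exp}
E=z^{-n},\qquad Q=q(z^{-1})-\frac1n\Big(\sum_{k=0}^{n-1}T_kz^{n-k}+\sum_{j\geq1}H_jz^{n+j}\Big).
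\end{equation}
Thus $T_k=\Res_Pz^kQdE$ and $H_j=\Res_Pz^{-j}QdE$. Put $T=(T_1,\dots,T_{n-1})$ and $K=2g+n-1$. Let $\tau^E,\tau^Q\in\R^{2g}$ be the periods of $dE$ and $dQ$, and let $D$ be the divisor of their common zeros. We consider the following leaves:
\begin{center}
\begin{tabular}{l|ccccc}
leaf & $\L$ & $\L_E$ & $\L_Q$ & $\Lambda$ & $\hL$\\ \hline
fixed functions & $T,\tau^E,\tau^Q$ & $T,\tau^E$ & $T,\tau^Q$ & $T$ & $\tau^E$\\
real dimension & $2g$ & $4g$ & $4g$ & $6g$ & $2K$
\end{tabular}
\end{center}

\noindent{\bf Definition.} A point of a leaf is \emph{regular} if the fixed functions have independent differentials there. A \emph{Hamiltonian of order $M$} is a function $\H=\Re\sum_{j=1}^M\kappa_jH_j$ with $\kappa_j\in\C$ and $\kappa_M\neq0$. For $t\in\C^{n-1}$ we put
\begin{equation}
\hH_t=\H+\Re\sum_{k=1}^{n-1}t_kT_k .
\end{equation}

Points with $D=0$ are regular, and so are all points of $\hL$ \cite{kp,gk}. A critical point of $\hH_t$ on $\hL$ is a critical point of $\H$ on $\L_E$. At regular points the converse holds, with $t$ the Lagrange multiplier.

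\begin{theo}[{\cite[Th.~2.2]{kz}}]\label{kzth}
A point is critical for $\H$ on $\L$ if and only if there is a meromorphic function $Y=\sum\kappa_jz^{-j}+O(z)$ on $\G$ whose polar divisor outside $P$ is at most $D$. It is critical on $\L_E$, $\L_Q$ or $\Lambda$ if and only if $Y$ can be chosen so that $YdE$, $YdQ$ or both, respectively, have real periods.
\end{theo}

Let $S$ be the real-normalized integral, regular outside $P$, with
\begin{equation}\label{defS}
dS=\Big(\sum\kappa_jz^{-j}+\sum t_kz^k\Big)dE+O(1)\,dz .
\end{equation}
At a critical point on $\hL$, $\L_E$ or $\Lambda$, the function of Theorem \ref{kzth} is $Y=dS/dE$. We denote by $d$ the number of its poles outside $P$, so that $d\leq\deg D$. We write $\ind$ and $\nul$ for the index and the nullity of the Hessian.

\begin{theo}\label{index}
At a regular critical point of $\H$ on a leaf $X$ (of $\hH_t$, if $X=\hL$),
\begin{equation}\label{bound}
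\ind\leq\tfrac12\dim X+\Delta,\qquad \ind+\nul\geq\tfrac12\dim X-\Delta,
\end{equation}
where $\Delta$ has the following values.

\noindent{\bf A.} On $\L$, $\Delta=0$.

\noindent{\bf B.} On $\L_E$, $\Delta=\min(g,d+n-1)$.

\noindent{\bf C.} On $\L_Q$, $\Delta=g$.

\noindent{\bf D.} On $\Lambda$, $\Delta=g+\min(g,d+n-1)$.

\noindent{\bf E.} On $\hL$, $\Delta=\min(g,d)$. If $d=0$, then $\nul=2\nu$ and $\ind=K-\nu$, where $\nu$ is the degree of the divisor of common zeros of $dE$ and $dY\,dQ$.
\end{theo}

\begin{theo}\label{sharp}
Let $n=2$, $Q=z^{-1}+O(z)$ and $g\geq1$. Every integer in $[g,3g]$ is the index of a nondegenerate regular critical point of some Hamiltonian on a leaf $\L_E$, and also on a leaf $\L_Q$. The same holds for $[g,5g]$ and the leaves $\Lambda$.
\end{theo}

The proofs use the standard coordinates on $\hL$ \cite{kr-tau,gk}. Near each zero $Z_s$ of $dE$, of order $\nu_s$, write
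$E=\zeta^{\nu_s+1}+\sum_{j<\nu_s}a_{sj}\zeta^j$.
The $K$ coefficients $a_{sj}$ are local complex coordinates. A tangent vector is therefore a collection $\varphi$ of polynomials in $\zeta$ of degrees less than $\nu_s$. We write $\delta F$ for the derivative of $F$ along $\varphi$ at fixed $E$, and $\dot F$ for the derivative at fixed $\zeta$. With $F'=dF/dE$ we have $\delta F=\dot F-\varphi F'$.

\begin{prop}\label{variation}
With $Y=dS/dE$, at every point of $\hL$
\begin{equation}\label{first}
\delta\hH_t=\Re\sum_s\Res_{Z_s}\varphi\,Y\,dQ .
\end{equation}
At a critical point, the Hessian $B$ of $\hH_t$ satisfies
\begin{align}
B(\varphi)&=\Re\sum_s\Res_{Z_s}\varphi^2\,Y'\,dQ&&\mbox{if $\varphi Y$ is regular at all $Z_s$,}\label{hessS}\\
B(\varphi)&=\Re\sum_s\Res_{Z_s}\varphi^2\,Q''\,dS&&\mbox{if $\varphi Q'$ is regular at all $Z_s$.}\label{hessQ}
\end{align}
In the first case $\delta(dS)=0$, and in the second $\delta Q=0$.
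\end{prop}

\noindent{\bf Proof.} The integral $\delta Q$ is real-normalized and vanishes at $P$, and its singular parts are those of $-\varphi Q'$. Hence $\delta\hH_t=\Re\Res_P\delta Q\,dS$. By the Riemann bilinear relation, the sum of all residues of $\delta Q\,dS$ is imaginary. This gives (\ref{first}).

If $\varphi Y$ is regular, then $\delta(dS)$ is holomorphic with real periods, so it is zero. Thus $\dot Y=\varphi Y'$. Write (\ref{first}) as a sum of contour integrals and differentiate it along the straight line with direction $\varphi$. The integrand becomes $\varphi\dot YdQ+\varphi Yd\dot Q$. The second term is regular, and the first gives (\ref{hessS}). Since $YdQ=Q'dS$, exchanging $Q$ and $S$ proves the other case. $\square$

\noindent{\bf Proof of Theorem \ref{index}.} The real part of a complex quadratic form on $\C^k$ vanishes on a real subspace of dimension $k$: diagonalize the form with entries $0,1$ and take $e^{\pi i/4}\R^k$. To prove (\ref{bound}), it is enough to find a subspace of dimension $\frac12\dim X-\Delta$ on which the Hessian vanishes. We give two constructions.

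First, drop the requirement that the periods of $dE$ and $dQ$ be real. This embeds $\M$ in a complex manifold of dimension $5g+n-1$, on which $H_j$, $T$, $\tau^E$, $\tau^Q$ are holomorphic. The leaf $X$ is cut out by real parts of holomorphic functions. By the Lagrange multiplier rule, the Hessian is the restriction to $TX$ of the real part of a complex quadratic form. The space $TX$ contains the complex subspace $d\tau^E=d\tau^Q=dT=0$, of dimension at least $g$. For $X=\hL$ we omit $dT$, and the dimension is at least $K-g$. This proves A, C, and the bounds in B, D, E that do not involve $d$.

Second, the vectors $\varphi$ for which $\varphi Y$ is regular form a complex subspace of dimension $K-d$. By (\ref{hessS}), $B$ vanishes on a real subspace of the same dimension. Its intersection with the kernel of $dT$ has dimension at least $2g-d-(n-1)$, and on this kernel $B$ agrees with the Hessians of $\H$ on $\L_E$ and $\Lambda$. This proves the remaining bounds.

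Finally, if $d=0$, then (\ref{hessS}) holds for all $\varphi$. The form $\Res\varphi^2\,dYdQ/dE$ on polynomials of degree less than $\nu_s$ has a kernel of dimension $\min(\nu_s,{\rm ord}_{Z_s}dYdQ)$. This gives the last assertion. $\square$

\medskip
\noindent{\bf Example: the KdV equation.} Let $n=2$, $Q=z^{-1}+O(z)$, $\tau^E=0$, and let $\H$ involve only odd $j$. Then $\G$ is hyperelliptic, and $dQ$, $dS$ are odd under the involution. By (\ref{first}), at a critical point on $\L_E$ we have
\begin{equation}\label{poly}
YdQ=p(E)\,dE
\end{equation}
for some polynomial $p$. This differential is exact, so by Theorem \ref{kzth} the point is also critical on $\Lambda$. All points of $\L_E$ are regular here, because a translation of $E$ changes $T_1$ by a non-zero multiple of the shift.

\medskip
\noindent{\bf Proof of Theorem \ref{sharp}.} Consider the hyperelliptic curves on which
\begin{equation}\label{comb}
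dQ=\prod_{j=1}^g\left(\frac{v^2-(v_j+s_j)^2}{v^2-(v_j-s_j)^2}\right)^{1/2}dv,\qquad v^2=E-e,
\end{equation}
where $e$ is chosen so that $T_1=0$. Let the $v_j$ be close to distinct positive numbers, let $|s_j|$ be of order $\e\to0$, and put $L=\log(1/\e)$. The period of $dQ$ around the cut $[v_j-s_j,v_j+s_j]$ is $-2\pi is_j+O(\e^2)$. The half-period from $0$ to $v_j-s_j$ is $v_j+s_jL+O(\e)$. Set these equal to $2\pi\e h_j$ and $r_j$. For $(r,h)$ in a fixed complex neighborhood of a point with positive coordinates and distinct $r_j$, the equations have a holomorphic solution
$$
s_j=i\e h_j+O(\e^2),\qquad v_j=r_j-i\e Lh_j+O(\e).
$$
For real $(r,h)$ the differential $dQ$ is real-normalized. We obtain a submanifold ${\cal C}\subset\L_E$ of dimension $2g$, on which the periods of $dQ$ are coordinates.

For large $v$, the product in (\ref{comb}) is $1-\sum2s_jv_j/(v^2-v_j^2)+O(\e^2)$. Therefore
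$$
H_{2l-1}=-\frac4{2l+1}\sum_js_jv_j^{2l+1}+O(\e^2)
=-\sum_j\Big(\frac{4i\e}{2l+1}h_jr_j^{2l+1}+4\e^2Lh_j^2r_j^{2l}\Big)+O(\e^2).
$$
By the Cauchy inequalities these estimates may be differentiated. Given a real polynomial $W(r)=\sum_{l\geq1}w_lr^{2l+1}$, put
$$
\H=-\Re H_1+\e L\sum_l\frac{2l+1}4\,w_l\Im H_{2l-1}.
$$
Then $\H/(\e^2L)$ converges on ${\cal C}$, with all derivatives, to
$$
\sum_j\big(4r_j^2h_j^2-h_jW(r_j)\big)=\sum_j\Big(4r_j^2\Big(h_j-\frac{W(r_j)}{8r_j^2}\Big)^2-\frac{W(r_j)^2}{16r_j^2}\Big).
$$
Let $0\leq k\leq g$. Choose $W$ so that $W(r)/r$ has, on $r>0$, $k$ nondegenerate local minima and $g-k$ nondegenerate local maxima with positive values. For small $\e$, the function $\H|_{\cal C}$ then has a nondegenerate critical point of index $k$.

Let $V\cong\C^g$ be the space of tangent vectors that move only the branch points $e+(v_j+s_j)^2$. Since $dQ$ vanishes there, $\delta Q=0$ along $V$, at every point of ${\cal C}$. It follows that $V$ is tangent to $\L_E$ and complementary to $T{\cal C}$, that our point is critical on $\L_E$, and that $V$ and $T{\cal C}$ are orthogonal for the Hessian. Also, the point is regular on $\L$, and $V=T\L$.

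The polynomial $p$ in (\ref{poly}) is determined by the expansions at $P$, and it tends to $-1/2$ as $\e\to0$. Hence $dS\neq0$ at the branch points moved by $V$, while $Q'$ has simple zeros there. By (\ref{hessQ}), the Hessian on $V$ is nondegenerate of index $g$. So $\H$ and $-\H$ have indices $g+k$ and $3g-k$ on $\L_E$. This settles the case of $\L_E$.

By the Example, the same point is critical on $\Lambda$ and $\L_Q$. The periods $\tau^E$ are transversal coordinates for $\L_E\subset\Lambda$ and for $\L\subset\L_Q$. Adding a suitable quadratic form in $\tau^E$ therefore makes the point nondegenerate and adds any integer in $[0,2g]$ to the index. It remains to show that every such form agrees on $\Lambda$ with a Hamiltonian, up to a constant and terms of third order.

By duality, we must show that if a real differential operator $\Theta$ of order at most two at our point kills the constants and all $H_j$, then it kills these forms. Apply $\Theta$ to $Q$ at fixed $E$. By (\ref{exp}), $\Theta Q={\rm const}/E$, which is single-valued. Continuation along a cycle $\gamma$ replaces $Q(E)$ by $Q(E-\tau^E_\gamma)+\tau^Q_\gamma$. Hence
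$$
\Theta\big(\tau^Q_\gamma-\tau^E_\gamma Q'+\tfrac12(\tau^E_\gamma)^2Q''\big)=0 .
$$
Comparing $\gamma$ with $2\gamma$ gives $\Theta((\tau^E_\gamma)^2)\,Q''=0$. Since $Q''\not\equiv0$ and the squares $(\tau^E_\gamma)^2$ span all quadratic forms, the theorem follows. $\square$

\section{Critical points of arbitrary genus}

In this section $n\geq2$ and $\tau^E=0$, so that $\hL$ is a Hurwitz space of covers of degree $n$. Adding a polynomial in $E$ to $Q$ or to $Y$ does not change the critical points on this space. We therefore assume that $n$ divides neither $m$ nor $M$.

\begin{theo}\label{exist}
Let $\H$ be any Hamiltonian of order $M\geq4m+12$. If $n=2$ and $m=1$, assume only that $M\geq3$. There is a non-empty open set $U\subset\C^{n-1}$ such that, for every $t\in U$ and every $g\geq1$, the function $\hH_t$ has a critical point on the Hurwitz space of genus $g$. At this point $\deg D\geq g-1$.
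\end{theo}

\begin{cor}\label{kdv}
In the setting of the Example, every Hamiltonian of order at least three has, in every genus, a hyperelliptic point that is critical on all four leaves $\L$, $\L_E$, $\L_Q$, $\Lambda$ through it. The Hamiltonian $\Re H_1$ has no such point with $g\geq1$.
\end{cor}

The proof starts from a rational curve whose image under $(E,Y)$ has a node. We open the node by inserting a double cover of a small disc, branched at the vertices of a tree. The Hamiltonian becomes a function of the tree, and we maximize this function.

In genus zero, $E$ is a monic polynomial in a variable $\lambda$. Let $R_j$ be the polynomial part of $E^{j/n}$. Then $Q$ is a linear combination of the $R_j$. The function $Y=\sum\kappa_jR_j$ shows, by (\ref{first}), that every such curve is critical for some $t$, with $d=0$. Given two points $\lambda^\pm$ with the same value of $E$ and with $dE\neq0$, we regard the germs $F^\pm$ of a function $F$ at these points as functions of $E$, and put $F_o=\frac12(F^+-F^-)$.

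\begin{prop}\label{base}
For some $t=t^0$ there is a nondegenerate critical point of genus zero, with $d=0$ and with simple zeros of $dE$, and a pair $\lambda^\pm$ at which
\begin{equation}\label{node}
S_o'=0,\quad \Im S_o=0,\quad \Im Q_o\neq0,\quad Q_o'\neq0,\quad S_o''/(Q_o')^2\notin i\R .
\end{equation}
For nearby $t$ the critical point and the pair with $S_o'=0$ persist, and $\eta=\Im S_o$ takes negative values arbitrarily close to $t^0$.
\end{prop}

\noindent{\bf Proof.} First take $E=\lambda^{n-1}(\lambda-n)$. Then
\begin{equation}\label{ode}
ER_j'-\frac jnR_j=\frac{C_j}{\lambda-n+1}.
\end{equation}
Indeed, the left side vanishes at infinity, and its only possible pole is a simple one at $n-1$. If $n\nmid j$, then $C_j\neq0$, because $E^{j/n}$ is not a polynomial.

The pairs $\lambda^\pm$ are parametrized by $\omega=\lambda^+/\lambda^-$, with $\lambda^-=n(\omega^{n-1}-1)/(\omega^n-1)$. Call $\omega$ exceptional if $E=0$ or $E=\infty$ ($2n-1$ values), or if one of $\lambda^\pm$ equals $n-1$ ($2n-3$ values). The function $(1/(\lambda-n+1))_o$ has at most simple zeros at the former values, simple poles at the latter, and no other zeros or poles. By (\ref{ode}), all zeros of $(R_M)_o$ are simple, and $(R_M)_o'\neq0$ at the non-exceptional ones.

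The function $(R_M)_o$ has a pole of order $M$ whenever $\omega^n=1$ and $\omega^M\neq1$, so it has at least $Mn/2$ zeros. Counting poles again, $(R_m)_o$ has at most $m(n-1)$ zeros, and $E(R_m)_o'$ has at most $m(n-1)+2n-3$. For $M\geq4m+12$ we have $Mn/2>2m(n-1)+6n-7$. So there is a non-exceptional pair with
\begin{equation}\label{good}
(R_M)_o=0,\qquad (R_M)_o'\neq0,\qquad (R_m)_o\neq0,\qquad(R_m)_o'\neq0 .
\end{equation}
If $n=2$ and $m=1$, then $(R_M)_o$ has $M$ zeros, and all of them except $\omega=1$ satisfy (\ref{good}). In both cases (\ref{ode}) gives
$$
d(ER_M)=(1+M/n)R_M\,dE+nC_M\lambda^{n-2}d\lambda .
$$
Hence $(\int R_MdE)_o$ is a non-zero multiple of $(\lambda^{n-1})_o$, and the latter is not zero at a non-exceptional pair.

These properties persist under a small perturbation of $E$. Choose it so that $dE$ has simple zeros, with distinct critical values, at which $dR_m$ and $dR_M$ do not vanish. This is possible for the following reason. If $dR_j$ vanished at a zero of $dE$ for an open set of polynomials, then the algebraic function $R_j(E)$ would not depend on the corresponding critical value, and so would not be branched there. The monodromy group is the full symmetric group, so $R_j$ would be a polynomial in $E$. This contradicts $n\nmid j$.

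Now replace $E(\lambda)$ by $r^nE(\lambda/r)$ with a large complex $r$. The leading terms of $Q$ and $Y$ dominate. The critical point is nondegenerate by Theorem \ref{index}E, the pair with $S_o'=Y_o=0$ persists, and
$$
S_o\sim c_1r^{M+n},\qquad Q_o\sim c_2r^m,\qquad S_o''/(Q_o')^2\sim c_3r^{M+n-2m},
$$
with $c_1c_2c_3\neq0$. The curve $\Im S_o=0$ in the $r$-plane has branches going to infinity at successive angles $\pi/(M+n)$. Since $M+n>4m$, among three consecutive branches at most one has $c_2r^m$ asymptotically real, and at most one has $c_3r^{M+n-2m}$ asymptotically imaginary. A distant point of a remaining branch satisfies (\ref{node}), and $\Im S_o$ changes sign across the branch. $\square$

\medskip
We next describe the trees. Take a planar metric tree of total length $\pi$, without vertices of valence two. Glue the boundary of the cylinder $\{\Im u\geq0\}/2\pi\mathbb Z$ isometrically to the two sides of its edges. The result is a complex plane. It has a coordinate
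\begin{equation}
X=w+b_1w^{-1}+b_2w^{-2}+\cdots,\qquad u=i\log w,
\end{equation}
which is univalent in $|w|>1$. The position of the gluing on the circle is an additional parameter, which we call the rotation. The tree lies in $|X|\leq2$, and $|b_1|\leq1$ by the area theorem \cite{duren}. A horizontal segment has $b_1=1$. The quadratic differential $du^2$ is rational in $X$, with simple poles at the leaves and a zero of order $\nu-2$ at each vertex of valence $\nu$ \cite{strebel}. On the double cover where $du$ is defined, its periods are real.

We record the tree by the function
$$
\psi(X)=\log(w/X)=-b_1X^{-2}-b_2X^{-3}+\cdots,
$$
viewed in the Banach space of bounded holomorphic functions on $|X|>5$ that are $O(X^{-2})$. Fix a bounded open subset ${\cal B}$ of this space on which $\Re b_1>1/4$, and which contains all trees with $\Re b_1\geq1/2$.

\begin{prop}\label{reduce}
For $t$ close to $t^0$ with $\eta<0$, there is a smooth function $\Phi$ on ${\cal B}$ with the following properties.

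(i) As $t\to t^0$, uniformly on ${\cal B}$,
\begin{equation}\label{Phi}
\Phi\to\log\Re b_1,\qquad d\Phi=A\,\Re(db_1-3\gamma\,db_2)+o(|\gamma|).
\end{equation}
Here $A>0$ stays away from $0$ and $\infty$, $\gamma\to0$, and $\arg\gamma$ stays away from $\pi\mathbb Z$.

(ii) A critical point of $\Phi$ on the manifold of trivalent trees with $g+1$ leaves gives a critical point of $\hH_t$ of genus $g$, with $\deg D\geq g-1$.
\end{prop}

\noindent{\bf Proof.} Let $a\in\C^{n-1}$ be the critical values of a rational curve close to the critical point $a_t$, and let $Q_a$, $S_a$ be its integrals. Choose an affine function $x$ of $E$ such that, for $a=a_t$,
$$
S_o=S_o(0)+\tfrac i2x^2+O(x^3).
$$
From now on primes denote derivatives in $x$. Put $\theta=\Im Q_o(0)\neq0$. Define small $\e_0>0$ by $\eta=-2\e_0^2L_0$, where $L_0=\log(1/\e_0)$. We introduce the parameters
$$
a=a_t+\e_0L_0^{-1/2}\alpha,\qquad x_0=\e_0\xi,\qquad\e=\e_0s,
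$$
with $(\alpha,\xi,s)$ in a fixed compact subset of $\C^{n-1}\times\C\times\R_{>0}$. Put $L=\log(1/\e)$ and $y=(x-x_0)/\e$.

\emph{The gluing.} Work on an annulus $N<|y|<2N$, with $N$ large and fixed. Denote by $[\,\cdot\,]_-$, $[\,\cdot\,]_0$, $[\,\cdot\,]_+$ the negative, constant and positive parts of a Laurent series in $y$. Given a negative series $f=\sum f_ly^{-l}$, let $\Omega$ be the multi-valued function on the rational curve that vanishes at $P$ and has singular parts $\pm i(\log(x-x_0)+f)$ near $\lambda^\pm$. Then
$$
\Omega_o=i(\log(x-x_0)+f+R),
$$
where $R$ is holomorphic in a fixed disc, and $R=R_0+O(\e)$ with $R_0$ independent of $\e$ and $f$. We seek a real $\rho$ and a coordinate $X=ye^{h(y)}$ on the disc $|y|<2N$, with $h(0)=0$, such that $Q=Q_a+\rho\Omega$ satisfies
\begin{equation}\label{match}
Q_o=i\rho\,(\log X+\psi(X))+\mbox{a real constant}.
\end{equation}
This is equivalent to the system
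\begin{gather*}
f=[\psi(X)]_-,\qquad h+[\psi(X)]_+=\big[R+(Q_a)_o/(i\rho)\big]_+,\\
\Im(Q_a)_o(x_0)/\rho=L-\Re R(x_0)+\Re[\psi(X)]_0 .
\end{gather*}
On the annulus, $X\psi'(X)=O(N^{-2})$. The contraction principle therefore gives a solution $(h,1/\rho)$, smooth in all parameters. With $\gamma=\e(Q_a)_o'(x_0)/(i\rho)$, it satisfies
\begin{equation}\label{sol}
\begin{gathered}
\rho=\frac{\Im(Q_a)_o(x_0)}{L-\Re R_0(x_0)+O(\e)},\qquad h=\gamma y+O(\e),\\
f_1=2\gamma b_1+O(\e),\qquad f_2=-b_1+3\gamma b_2+O(\e).
\end{gathered}
\end{equation}
The errors are uniform, together with their derivatives in $(\alpha,\xi,s,\psi)$. Note that $|\gamma|$ is of order $\e L$. By (\ref{node}), $\arg\gamma$ stays away from $\pi\mathbb Z$.

Suppose that $\psi$ comes from a trivalent tree with $g+1$ leaves. Remove the discs $|X|<3N/2$ from the two sheets, and insert the double cover of this disc branched at the $2g$ vertices of the tree. The new curve has genus $g$. The functions $E$ and $\frac12(Q^++Q^-)$ are holomorphic in $X$, and $Q_o=\rho u+\mbox{a real constant}$ by (\ref{match}). So $E$ and $Q$ extend to the new curve, and $\Im Q$ is single-valued. We obtain a point of the Hurwitz space, at which $dE$ and $dQ$ both vanish over the $g-1$ trivalent vertices.

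\emph{The Hamiltonian.} For any $\psi\in{\cal B}$, define $\hH_t$ by the expansion of $Q$ at $P$. The residue theorem gives
\begin{equation}\label{Hglued}
\hH_t=\hH_t(a)-2\rho\Im J,\qquad
J=(S_a)_o(x_0)-\sum_{l\geq1}\frac{f_l\,\e^l}{(l-1)!}\,(S_a)_o^{(l)}(x_0).
\end{equation}
Since $d=0$ at $a_t$, Proposition \ref{variation} shows that $(S_a)_o$ differs from its value at $a_t$ by $O(|a-a_t|^2)=o(\e_0^2)$. Hence
$$
\Im J=\e_0^2\big(-2L_0+\tfrac12\Re\xi^2+s^2\Re b_1+o(1)\big).
$$
Let $F$ be $-L_0\hH_t/(2\theta\e_0^2)$ plus a suitable constant. By (\ref{sol}), $F$ converges with its derivatives to
$$
B_0(\alpha)+\tfrac12\Re\xi^2+s^2\Re b_1-2\log s-1,
$$
where $B_0$ is a non-zero multiple of the nondegenerate Hessian at $t^0$. In the variables $(\alpha,\xi,s)$ this function has the nondegenerate critical point $\alpha=0$, $\xi=0$, $s^2=1/\Re b_1$, with critical value $\log\Re b_1$. We define $\Phi(\psi)$ as the value of $F$ at its unique nearby critical point. This gives the first formula in (\ref{Phi}).

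The differential $d\Phi$ is the partial derivative of $F$ in $\psi$ at that point. There $(S_a)_o'(x_0)=o(\e)$ and $(S_a)_o''(x_0)=i+O(\e)$. By (\ref{sol}) and (\ref{Hglued}), the variation of $\rho$ and of the $f_l$ with $l\neq2$ contributes $o(|\gamma|)$. The variation of $f_2$ gives the second formula in (\ref{Phi}), with $A=s^2L_0\rho/\theta$.

\emph{Proof of (ii).} The glued curves depend on $2(n-1)+2g+2$ real parameters: $a$, $x_0$, $\e$, the rotation, and $2g-2$ independent edge lengths. At the given point, $d\hH_t$ vanishes on this family. It also vanishes on the space $V\cong\C^{g-1}$ of vectors that move only the branch points at the trivalent vertices, because $\delta Q=0$ along $V$. The dimensions add up to $2K$. So it is enough to show that a variation of the parameters whose image lies in $V$ is zero.

Such a variation fixes $a$ and has $\delta Q=0$. It thus fixes the periods of $dQ$, and hence $\rho$ and the edge lengths. It also fixes the singular part $\log(x-x_0)+f$. Up to constant factors and $C^1$-small errors, the coefficients of $x^{-1}$ and $x^{-2}$ in this singular part are $\xi$ and $\xi^2/2+s^2b_1$. A rotation by an angle $\vartheta$ multiplies $b_1$ by $e^{2i\vartheta}$, and $|b_1|>1/4$. So the variations of $\xi$, $s$ and the rotation vanish too. $\square$

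\medskip
The set of trees with at most $g+1$ leaves is compact. To see this, pass to a limit of the rational differentials $du^2$ and of the Green functions $\Im u$. The limit differential has only simple finite poles, because the region $\Im u<1$ has area $2\pi$. The zero set of the limit Green function consists of its trajectories, and is again a tree.

\begin{prop}\label{max}
Let $t$ be close to $t^0$, with $\eta<0$. For every $g\geq1$, the maximum of $\Phi$ over the trees with at most $g+1$ leaves and $\Re b_1\geq1/2$ is attained at a trivalent tree with exactly $g+1$ leaves and $\Re b_1>1/2$. The required closeness does not depend on $g$.
\end{prop}

\noindent{\bf Proof.} Take a maximizing tree. By (\ref{Phi}) and comparison with the segment, $b_1\to1$ as $t\to t^0$, uniformly in $g$. In particular the constraint on $\Re b_1$ is inactive.

For $|v|<4$, write the derivative of $\Phi$ along the Schiffer variation $X\mapsto X+c/(X-v)$ as $\Re(c\,p(v))$. The function $p$ is holomorphic. This variation changes $b_1$ and $b_2$ by $c$ and $cv$, so
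\begin{equation}\label{p}
p(v)=A(1-3\gamma v)+o(|\gamma|).
\end{equation}
In particular $p$ has no zeros.

Suppose that the plane of another tree is the image of ours under a quasiconformal map that preserves $w$ near infinity. Let its Beltrami coefficient $\mu$ be supported in $|X|\leq3$, with $|\mu|$ bounded away from $1$. The first-order solution of the Beltrami equation \cite{ahlfors} shows that $\Phi$ changes by
\begin{equation}\label{qc}
\frac1\pi\Re\iint\mu\,p\,dA+O\big(\|\mu\|_{L^2}^2\big).
\end{equation}

\emph{The tree is trivalent.} Suppose that it has a vertex of valence $\nu\geq4$. Choose a local coordinate with $du^2=\zeta^{\nu-2}d\zeta^2$. For small $\delta$ with $(-1)^{\nu-3}\delta^\nu>0$, the differential
$$
(Z-\delta)^{\nu-3}\big(Z+(\nu-3)\delta\big)\,dZ^2
$$
has two zeros joined by a horizontal segment, whose length $\ell$ is of order $|\delta|^{\nu/2}$. Its critical graph is a tree with $\nu$ rays. Split our vertex according to this model, by inserting an edge of length $\ell$, and rescale the total length to $\pi$. The number of leaves does not change.

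Away from the vertex, the old and new planes are identified, by shifting and rescaling $u$, with dilatation $O(\ell)$. Integrating the square root of the model, we find that on a fixed annulus around the vertex this identification is
$$
Z=\zeta+c/\zeta+o(|c|),\qquad
c=\begin{cases}\dfrac{(\nu-2)(\nu-3)}{2(\nu-4)}\,\delta^2,&\nu\geq5,\\[6pt] \frac12\delta^2\log(1/|\delta|),&\nu=4.\end{cases}
$$
In both cases $\ell=o(|c|)$. Remove the error $o(|c|)$ by interpolation on the annulus, and extend the map inside its inner circle $|\zeta|=r$ by $\zeta+c\bar\zeta/r^2$. By (\ref{qc}), $\Phi$ changes by $\Re(c\,\tilde p)+o(|c|)$, where $\tilde p\neq0$ is the value of $p\,(dX/d\zeta)^2$ at the vertex.

If $\nu\geq5$, then $c$ can take at least three equally spaced directions. If $\nu=4$, it takes both imaginary directions. In that case real $c$ is obtained without splitting, by changing the lengths of the four edges by $c,-c,c,-c$, which gives $Z^2=\zeta^2+2c$. So $\Phi$ can always be increased, a contradiction.

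\emph{The tree has $g+1$ leaves.} Suppose that it has fewer. Put $\Pi=p\,(dX/du)^2$. This function is integrable on the circle $\Im u=0$, because the tree is trivalent. Let $u_0$ be a point of the circle over the interior of an edge. Attach there a new edge of length $\ell$, and rescale. The old circle is mapped to the new one by $u\mapsto u+\ell V(u)+O(\ell^2)$, where $V$ has slope $-1/\pi$ and jumps by $2$ at $u_0$.

Extend $V$ to a thin collar so that $|\nabla V|\leq C/|u-u_0|$. This defines a quasiconformal map outside an $O(\ell)$-neighborhood of $u_0$, and by scaling it extends inside with bounded dilatation. Then $\|\mu\|^2_{L^2}=O(\ell^2\log(1/\ell))$. By (\ref{qc}) and Stokes' formula, $\Phi$ changes by
$$
\frac{\ell}{2\pi}\,I(u_0)+o(\ell),\qquad I(u_0)=\int V\,\Im\Pi\,du .
$$
Stationarity under rotation gives $\int\Im\Pi\,du=0$, so $I$ does not depend on the additive constant in $V$, and $dI/du_0=-2\Im\Pi(u_0)$.

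Maximality gives $I\leq0$. If $u_1$ is the point glued to $u_0$, then $I(u_0)+I(u_1)$ is proportional to the derivative of $\Phi$ with respect to the length of the edge, so it is zero. Hence $I\equiv0$, and $p\,dX^2$ is real along all edges.

Since $p\neq0$, the edges can then meet only at multiples of $\pi/2$. At a trivalent vertex they meet at $2\pi/3$. So the tree is a segment, with direction $e^{i\vartheta}$ where $b_1=e^{2i\vartheta}\to1$. Reality of $p\,dX^2$ along it means that $e^{i\vartheta}p'(0)/p(0)$ is real. By (\ref{p}), this contradicts the fact that $\arg\gamma$ stays away from $\pi\mathbb Z$. $\square$

\medskip
\noindent{\bf Proof of Theorem \ref{exist}.} Let $U$ be the set of $t$ in a small neighborhood of $t^0$ for which $\eta<0$. It is open and non-empty by Proposition \ref{base}. For $t\in U$ and any $g\geq1$, apply Proposition \ref{reduce}(ii) to the tree of Proposition \ref{max}. $\square$

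\medskip
\noindent{\bf Proof of Corollary \ref{kdv}.} The first assertion follows from Theorem \ref{exist} and the Example. Now let $\H=\Re H_1$. Then $p$ in (\ref{poly}) is a non-zero constant, so $dQ\,dS=p\,dE^2$, and all zeros of $dQ$ are branch points. The odd function $\Im Q$ vanishes at these points. Hence $Q$ maps the domain $\Im Q>0$ conformally onto the upper half-plane, while $E$ maps it injectively onto the complement of a graph.

Write $E=Q^2+c+\beta Q^{-2}+\cdots$ near $P$. On $\L_E$, the number $c$ is fixed and $H_1=\beta+{\rm const}$. The real scaling $Q\mapsto rQ$, $E-c\mapsto r^2(E-c)$ preserves $\L_E$ and multiplies $\beta$ by $r^4$. So $\Re\beta=0$ at a critical point.

The images of the half-disc $|Q|<r$ under $E$ and under $Q^2$ have areas that differ by $o(1)$ as $r\to\infty$. Green's formula gives $\iint(dE/dQ-2Q)\,2\bar Q\,dA\to\pi\beta$ over the same half-discs. Therefore
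$$
\iint_{\Im Q>0}|dE/dQ-2Q|^2\,dA=-2\pi\Re\beta=0 .
$$
Thus $E=Q^2+c$ and $g=0$. $\square$

\section{The $N$-point case}

The index estimates extend to the setting of \cite[\S3]{kz}, in which $E$ and $Q$ have poles of orders $n_\alpha$ and $m_\alpha$ at points $P_1,\dots,P_N$. Since the estimates are local, we may fix basis cycles and branches of $E$ and $Q$ at all marked points. The coordinates $z_\alpha=E^{-1/n_\alpha}$ and the coefficients $T_{\alpha,k}$, $H_{\alpha,j}$ of $QdE$ are then defined. We allow any Hamiltonian $\H=\Re\sum\kappa_{\alpha,j}H_{\alpha,j}$ with complex coefficients, and we do not assume that $m_\alpha\leq n_\alpha$.

Fix the singular parts of $Q$ and its constant term at $P_1$. Let $T$ consist of the $T_{1,k}$ with $1\leq k<n_1$, and of the $T_{\alpha,k}$ with $\alpha\geq2$ and $0\leq k\leq n_\alpha$. There are $n_*=\sum n_\alpha+N-2$ of these functions. Define the five leaves and $\hH_t$ as before. Let $dS$ have the principal parts
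$$
\Big(\sum_j\kappa_{\alpha,j}z_\alpha^{-j}+\sum_kt_{\alpha,k}z_\alpha^k\Big)dE,
$$
together with the residue at $P_1$ required by the residue theorem, and let it have real periods over the chosen cycles.

\begin{theo}
Theorem \ref{index} holds in the $N$-point case with $n-1$ replaced by $n_*$, with $K=2g+n_*$, and with $d$ the number of poles of $Y=dS/dE$ outside the marked points.
\end{theo}

\noindent{\bf Proof.} The differential $dE$ has $K$ zeros, and they give coordinates on $\hL$ as before. The variation $\delta Q$ is regular at all marked points and vanishes at $P_1$. Hence $\delta\hH_t=\Re\sum_\alpha\Res_{P_\alpha}\delta Q\,dS$, and the proof of Proposition \ref{variation} applies unchanged. The space of pairs $E,Q$ with unrestricted periods has complex dimension $5g+n_*$. Both constructions in the proof of Theorem \ref{index} therefore go through, with $n_*$ in place of $n-1$. $\square$

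\end{document}
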